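# A short proof of the entrywise guarantee for the MLE and Rank Centrality on general comparison graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang and Ma (2026) studied the Bradley–Terry–Luce model with $n$ items and dynamic range $\kappa$, on any comparison graph with algebraic connectivity $\lambda\ge C\kappa^2\log n$. They proved that the maximum likelihood estimator and Rank Centrality have entrywise error $O(\kappa\log^{3/2}n/\sqrt\lambda)$. We give one short, self-contained proof for both estimators. It uses no covering nets, truncations, level sets or iteration. Its only probabilistic step is Bernstein's inequality, applied to $n$ numbers per estimator. The proof also improves $\kappa^2$ to $\kappa$ in the hypothesis and $\kappa$ to $\sqrt\kappa$ in the bound. Both new powers of $\kappa$ are optimal.

## 1. Setting and result

There are $n\ge3$ items with scores $\theta\in\mathbb R^n$, where $\sum_i\theta_i=0$. Put

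$$
\kappa=e^{\max\theta-\min\theta},\qquad
\alpha_i=\tfrac12e^{\theta_i-\max\theta}\in\Big[\frac1{2\kappa},\frac12\Big],\qquad
p_{ij}=\frac{\alpha_i}{\alpha_i+\alpha_j}.
$$

Items $i$ and $j$ are compared a fixed number $L_{ij}=L_{ji}\ge0$ of times, with $L_{ii}=0$. The comparisons are independent, and $i$ beats $j$ with probability $p_{ij}$. Let $N_{ij}$ be the number of wins of $i$ over $j$.

The graph with edge weights $L_{ij}$ is assumed connected. Its algebraic connectivity $\lambda>0$ is the second-smallest eigenvalue of its Laplacian.

Both estimators are centred so that $\sum_i\hat\theta_i=0$.

* The **maximum likelihood estimator** (MLE) minimizes $\ell(x)=\sum_{i,j}N_{ij}\log(1+e^{x_j-x_i})$.
* **Rank Centrality** (RC) [12] uses the Markov chain that moves from $i$ to $j\ne i$ with probability $N_{ji}/d$, where $d\ge\max_i\sum_jL_{ij}$. If this chain is irreducible, $\hat\theta$ is the centred logarithm of its stationary distribution $\pi$. This distribution is determined by

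$$
\sum_jN_{ij}\pi_j=\sum_jN_{ji}\pi_i\qquad\text{for all }i. \tag{1}
$$

### Previous results

**Theorem A** (Yang and Ma [13, Theorem 3.1]). *There are absolute constants $C,C'$ with the following property. If $\lambda\ge C\kappa^2\log n$, then with probability at least $1-Cn^{-10}$ both estimators exist uniquely and satisfy*

$$
\|\hat\theta-\theta\|_\infty\le C'\kappa\,\frac{\log^{3/2}n}{\sqrt\lambda}.
$$

To our knowledge, the proof in [13] is the only previous proof of Theorem A. It takes three appendices and eleven lemmas, with a separate level-set argument for each estimator.

Sharp entrywise bounds were known earlier for Erdős–Rényi graphs with bounded $\kappa$ [4, 5]. Earlier bounds for general graphs involved further parameters, such as degrees [9].

At about the same time as [13], Han, Luo and Xu [8] treated the MLE for bounded $\kappa$ and $\lambda/\log^2n\to\infty$. In that range they obtained the sharper bound $O(\sqrt{\log n/\lambda}+\log^2n/\lambda)$, together with pairwise refinements. They use a surrogate likelihood and electrical-network estimates. Their theorem covers neither Rank Centrality nor $\lambda$ of order $\log n$.

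### What is new

We give a short proof of the following stronger statement.

**Theorem 1.** *Suppose that*

$$
\varepsilon:=240\sqrt{\frac{\kappa\log n}{\lambda}}\le1 .
$$

*Then, with probability at least $1-4n^{-11}$, the MLE and Rank Centrality both exist uniquely and satisfy*

$$
\|\hat\theta-\theta\|_\infty\le\varepsilon\log(2n).
$$

Since $\kappa\ge1$ and $\log(2n)\le2\log n$, Theorem A follows with $C=240^2$ and $C'=480$.

The idea is to show that, for $\delta=\hat\theta-\theta$, the vectors $e^{\delta/\varepsilon}$ and $e^{-\delta/\varepsilon}$ both lie within $30^\circ$ of the all-ones vector. Their inner product is $n$, so the product of their lengths is at most $2n$. Taking logarithms gives the bound.

## 2. Proof of Theorem 1

Powers and exponentials of vectors are taken coordinatewise. We write $\|u\|$ for the Euclidean norm of $u$ and $\bar u$ for the mean of its coordinates.

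We quote only Bernstein's inequality [3, Chapter 2]. If $X$ is a sum of independent centred variables, each at most $b$ in absolute value, and $\operatorname{Var}X\le1$, then for $K>0$

$$
\mathbb P(|X|>K)\le2\exp\Big(-\frac{K^2}{2+2bK/3}\Big).
$$

### Set-up

Put $K=5\sqrt{\log n}$ and $t=1/\varepsilon\ge1$, so that $\sqrt{\lambda/(4\kappa)}=24Kt$.

Fix one of the two estimators. Let $c_{ij}=1$ for the MLE and $c_{ij}=\alpha_i+\alpha_j$ for RC. Define

$$
g_i=\sum_jc_{ij}(N_{ij}-L_{ij}p_{ij}),\qquad w_{ij}=c_{ij}L_{ij}p_{ij}p_{ji}.
$$

The summands of $g_i$ are antisymmetric in $i,j$, so $g\perp\mathbf 1$.

In both cases $\alpha_i+\alpha_j\le c_{ij}\le1$. Label a pair so that $\alpha_i\le\alpha_j$. Then $c_{ij}p_{ij}\ge\alpha_i\ge1/(2\kappa)$ and $p_{ji}\ge1/2$, so $w_{ij}\ge L_{ij}/(4\kappa)$.

Let $H$ be the Laplacian with edge weights $w_{ij}$, and let $M=H^{1/2}$ be its positive semidefinite square root. Then $\ker M=\mathbb R\mathbf 1$, and by the definition of $\lambda$,

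$$
\|Mu\|^2=\sum_{i<j}w_{ij}(u_i-u_j)^2\ \ge\ (24Kt)^2\,\|u-\bar u\mathbf 1\|^2\qquad\text{for all }u\in\mathbb R^n. \tag{2}
$$

Write $g=Mz$, where $z=M^+g$ and $M^+$ is the pseudoinverse.

### Step 1. The good event

Fix $k$ and let $v=M^+e_k$, so that $\|Mv\|\le1$. Then

$$
z_k=\langle g,v\rangle=\sum_{i<j}c_{ij}(v_i-v_j)(N_{ij}-L_{ij}p_{ij})
$$

is a sum of independent centred terms, one for each comparison. Its variance is

$$
\sum_{i<j}c_{ij}w_{ij}(v_i-v_j)^2\le\|Mv\|^2\le1 .
$$

By (2), each term is at most $|v_i-v_j|\le2\|v-\bar v\mathbf 1\|\le1/(8K)$ in absolute value. Bernstein's inequality gives

$$
\mathbb P(|z_k|>K)\le2e^{-12K^2/25}=2n^{-12}.
$$

So with probability at least $1-4n^{-11}$, we have $\|z\|_\infty\le K$ for both estimators. We assume this from now on. The rest of the proof is deterministic.

### Step 2. A bound on the noise

We claim that

$$
|\langle g,u^2\rangle|\le4K\,\|u\|\,\|Mu\|\qquad\text{for all }u\in\mathbb R^n. \tag{3}
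$$

Let $\rho$ be the largest eigenvalue of $H$. The matrix $Q=I-H/\rho$ has nonnegative entries and spectrum in $[0,1]$. On $[0,1]$ we have the binomial series $\sqrt{1-x}=1-\sum_{k\ge1}\beta_kx^k$, with every $\beta_k>0$. Hence

$$
M=\sqrt\rho\,\Big(I-\sum_{k\ge1}\beta_kQ^k\Big)
$$

has nonpositive off-diagonal entries. Its rows sum to zero, so

$$
2u_i(Mu)_i-(Mu^2)_i=-\sum_jM_{ij}(u_i-u_j)^2\ge0 .
$$

The coordinates of $Mu^2$ sum to zero, so its $\ell_1$ norm is twice the sum of its positive coordinates. Therefore

$$
\|Mu^2\|_1\le4\sum_i|u_i|\,|(Mu)_i|\le4\|u\|\,\|Mu\| .
$$

Since $\langle g,u^2\rangle=\langle z,Mu^2\rangle$ and $\|z\|_\infty\le K$, this proves (3).

### Step 3. Flat vectors

Call a nonzero vector $u\ge0$ *flat* if

$$
\|Mu\|^2\le3t\,|\langle g,u^2\rangle| .
$$

For a flat $u$, (3) gives $\|Mu\|\le12Kt\|u\|$, and then (2) gives $\|u-\bar u\mathbf 1\|\le\frac12\|u\|$. As $u\ge0$, this says that $u$ makes an angle of at most $30^\circ$ with $\mathbf 1$. Two flat vectors thus make an angle of at most $60^\circ$ with each other:

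$$
\|u\|\,\|v\|\le2\langle u,v\rangle\qquad\text{for all flat }u,v. \tag{4}
$$

We apply (4) twice, once for existence and once for the error bound.

### Step 4. The estimators exist uniquely

Draw an arc $i\to j$ when $N_{ji}>0$. Suppose that no arc leaves some nonempty proper subset $S$. Then $N_{ij}=L_{ij}$ for all $i\in S$ and $j\notin S$, so

$$
\langle g,\mathbf 1_S\rangle=\sum_{i\in S,\ j\notin S}c_{ij}L_{ij}p_{ji}\ \ge\sum_{i\in S,\ j\notin S}w_{ij}=\|M\mathbf 1_S\|^2 .
$$

Thus $\mathbf 1_S$ is flat. So is $\mathbf 1-\mathbf 1_S$, because $g\perp\mathbf 1$ and $M\mathbf 1=0$. These two vectors are orthogonal, which contradicts (4).

The digraph is therefore strongly connected. The RC chain is irreducible, so RC exists uniquely.

For the MLE, note that $x_i-x_j\le\ell(x)$ on every arc $i\to j$. Following a path from the largest coordinate of $x$ to the smallest gives $\max x-\min x\le n\,\ell(x)$. So $\ell$ is coercive on $\mathbf 1^\perp$. It is strictly convex there because the graph is connected, so it has a unique minimizer $\hat\theta$. Since $\ell$ is invariant under adding constants, $\nabla\ell(\hat\theta)=0$.

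### Step 5. The error bound

Let $\delta=\hat\theta-\theta$ and $r=e^\delta$, so that $e^{\hat\theta_i}$ is proportional to $\alpha_ir_i$. Define

$$
W_{ij}=\begin{cases}L_{ij}\dfrac{\alpha_ir_i}{\alpha_ir_i+\alpha_jr_j}&\text{for the MLE},\\[2ex] N_{ij}&\text{for RC},\end{cases}
\qquad\qquad a_{ij}=c_{ij}W_{ij}p_{ji}\ge0 .
$$

For either estimator we have

$$
a_{ij}+a_{ji}\ge w_{ij},\qquad \sum_j(a_{ij}-a_{ji})=g_i,\qquad \sum_ja_{ij}r_j=\sum_ja_{ji}r_i . \tag{5}
$$

We check these in order.

* The first holds because $W_{ij}+W_{ji}=L_{ij}$ and $\min(p_{ij},p_{ji})\ge p_{ij}p_{ji}$.
* For the second, $a_{ij}-a_{ji}=c_{ij}(W_{ij}-L_{ij}p_{ij})$. For RC, this sums over $j$ to $g_i$ by definition. For the MLE it does so because $c_{ij}=1$ and $\nabla\ell(\hat\theta)=0$ reads $\sum_jW_{ij}=\sum_jN_{ij}$.
* For RC, the third is (1), since $a_{ij}=N_{ij}\alpha_j$ and $\pi_j\propto\alpha_jr_j$. For the MLE it holds term by term, since
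$$
a_{ij}r_j=\frac{L_{ij}\,\alpha_ir_i\,\alpha_jr_j}{(\alpha_ir_i+\alpha_jr_j)(\alpha_i+\alpha_j)}
$$
is symmetric in $i,j$.

Now let $s=\pm t$ and $u=r^s$. Since $t\ge1$, the function $x^s$ is convex on $(0,\infty)$, so $1-x^s\le s(1-x)$. Take $x=r_j/r_i$ and use the two identities in (5):

$$
\sum_ja_{ij}\Big(1-\frac{u_j}{u_i}\Big)\le s\sum_ja_{ij}\Big(1-\frac{r_j}{r_i}\Big)=s\,g_i .
$$

Multiply by $2u_i^2$ and sum over $i$. Since $2u_i(u_i-u_j)=(u_i-u_j)^2+(u_i^2-u_j^2)$, we obtain

$$
\sum_{i,j}a_{ij}(u_i-u_j)^2+\sum_{i,j}a_{ij}(u_i^2-u_j^2)\le2s\,\langle g,u^2\rangle .
$$

By (5), the first sum is at least $\|Mu\|^2$ and the second equals $\langle g,u^2\rangle$. Hence

$$
\|Mu\|^2\le(2s-1)\langle g,u^2\rangle\le3t\,|\langle g,u^2\rangle| .
$$

So $r^t$ and $r^{-t}$ are both flat. By (4), for all $i,j$,

$$
e^{t(\delta_i-\delta_j)}=r_i^{\,t}\,r_j^{-t}\le\|r^t\|\,\|r^{-t}\|\le2\langle r^t,r^{-t}\rangle=2n .
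$$

Since $\sum_i\delta_i=0$, we conclude that

$$
\|\delta\|_\infty\le\max\delta-\min\delta\le\frac{\log(2n)}t=\varepsilon\log(2n).\qquad\blacksquare
$$

## 3. Comparison with the earlier proof, and credit

No lemma of [13] is invoked above. The table shows what replaces each part of that proof.

| Task | Yang and Ma [13] | This paper |
|---|---|---|
| Control the noise | Covering nets and a union bound over all supports of size at most $n/2$ (Lemmas A.1, B.2, C.1) | $n$ scalar tail bounds and the signs of the entries of $H^{1/2}$ |
| Strong connectivity | A second union bound, over all cuts (Lemmas A.3, A.4) | Inequality (4) for $\mathbf 1_S$ and $\mathbf 1-\mathbf 1_S$ |
| Energy bound for the MLE | Logistic increment estimates and truncations (Lemmas B.3, B.4) | The relations (5) and convexity of $x^s$ |
| Energy bound for RC | Integration of flows over upper and lower cuts (Lemmas C.2, C.3) | The same computation |
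| Pass to the $\ell_\infty$ norm | Medians, a sparse Poincaré inequality (Lemma A.2), and upper and lower level-set iterations for each estimator | Inequality (4) for $r^t$ and $r^{-t}$ |

We keep the overall strategy of [13], which is to bound the noise uniformly in terms of Laplacian energy and then apply the spectral gap. Several ingredients are classical, although we proved what we needed from each.

* Fractional powers of a graph Laplacian are again Laplacians; see, for example, [1].
* The pointwise inequality in Step 2 is a discrete case of the Córdoba–Córdoba inequality [6].
* Testing an equation against positive and negative powers of its solution goes back to Moser [11].
* The existence of the MLE under strong connectivity is due to Zermelo [14] and Ford [7].
* The relations (5) are in the spirit of Maystre and Grossglauser [10], who view the MLE as a stationary distribution.

## 4. Three remarks

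These are not needed for Theorem 1.

**The powers of $\kappa$ are optimal.** Take a star with $m$ comparisons on each edge, so that $\lambda=m$. Let the centre have $\kappa$ times the weight $\alpha_i$ of each leaf.

Each leaf independently loses all its comparisons with probability $(1+1/\kappa)^{-m}\ge e^{-m/\kappa}$. If $\lambda\le\frac12\kappa\log n$, some leaf does so with probability at least $1-e^{-(n-1)/\sqrt n}$, and then neither estimator is finite. So the hypothesis of Theorem 1 is optimal up to its constant.

On the same star, both methods estimate each centre–leaf difference by the empirical log-odds. For fixed $n$ and $\kappa$, as $m\to\infty$, this is asymptotically normal with variance $(1+\kappa)^2/(\kappa m)\ge\kappa/\lambda$. So the factor $\sqrt{\kappa/\lambda}$ in the error is also necessary. We do not claim that the power of $\log n$ is optimal.

**A version without $\kappa$.** The dynamic range entered the proof only through the bound $\lambda_2(H)\ge\lambda/(4\kappa)$ in (2). Thus, for each estimator, Theorem 1 holds with $\varepsilon=120\sqrt{\log n/\lambda_2(H)}$. For the MLE, $H$ is the Fisher information matrix. This gives an entrywise counterpart of the existence and $\ell_2$ results of Bong and Rinaldo [2].

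**Outcome-adaptive augmentation.** The extension in [13, Theorem 4.1] also follows, with the same gain in $\kappa$. In that model, an adversary sees the outcomes on a fixed initial design with algebraic connectivity $\lambda_0$. It then chooses additional comparisons, whose outcomes are drawn afresh. Let $\lambda\ge\lambda_0$, $\varepsilon$ and $M$ refer to the final design.

*If $\lambda_0\ge480^2\kappa\log n$, then with probability at least $1-8n^{-11}$ both estimators exist uniquely and satisfy $\|\hat\theta-\theta\|_\infty\le2\varepsilon\log(2n)$.*

*Proof.* Split $g=g^0+g^1$ into the contributions of the initial and the added comparisons. Let $M_0$ be the matrix $M$ of the initial design. Steps 1 and 2 for that design give (3) for $g^0$, because $\|M_0u\|\le\|Mu\|$.

Next, condition on the initial outcomes and the adversary's choices. Then $M$ is fixed, and Steps 1 and 2 apply to $g^1$, since omitting terms only lowers the variance. So (3) holds for $g^1$ too.

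Hence, with probability at least $1-8n^{-11}$, (3) holds for $g$ with $2K$ in place of $K$, for both estimators. Steps 3–5 are deterministic and use $K$ and $t$ only through (2), (3) and $t\ge1$. Here $t\ge2$, so they apply with $(2K,t/2)$ in place of $(K,t)$. $\blacksquare$
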